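\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Zp}{{\mathbb Z}_{(p)}}
\newcommand{\ann}{\operatorname{ann}}

\begin{document}
\title{On a root formula for some braces beyond the range of Lazard's correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a brace with $p^{n}$ elements, where $p$ is an odd prime, and let $\ann(p^{i})$ be the set of its elements killed by $p^{i}$. Smoktunowicz proved that, under an Engel-type assumption, the factor brace $A/\ann(p^{2k})$ can be recovered from the strongly nilpotent brace $p^{k}A$ by a formula depending only on the additive group. We give a short, self-contained proof under a weaker assumption. The formula is made explicit: it is the binomial series of a $p^{k}$-th root. The method is then applied to groups of flows.
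\end{abstract}

Braces go back to Rump \cite{rump}, who used them to study involutive set-theoretic solutions of the Yang--Baxter equation. When $n<p$, Lazard's correspondence applies to a brace of cardinality $p^{n}$, and the brace is the group of flows \cite{AG} of a left nilpotent pre-Lie ring. This was developed by Rump \cite{Rump} and Smoktunowicz \cite{passage}, and completed by Trappeniers \cite{Senne}. For larger $n$ the relevant series have $p$ in their denominators, and a substitute for division by $p$ is needed.

For $p>n+1$, Shalev and Smoktunowicz \cite{asas} used the multiplication of $pA$ to define an operation $\odot$ on $A/\ann(p^{2})$, and Smoktunowicz \cite{back} showed that this factor brace can be recovered from $\odot$. In \cite{paper1, source} she replaced the bound on $n$ by an Engel-type condition. The proof in \cite{source} compares three families of nested products through a series of inductions. It also relies on results of \cite{paper1} about ideals and about the $p^{k}$-th power map.

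Our purpose is to prove the main theorem of \cite{source} directly, in the following form.

\begin{theorem}\label{main}
Let $p$ be an odd prime and let $A$ be a brace of cardinality $p^{n}$. Suppose that for all $a,b\in A$ and $c\in \ann(p)$,
\[a*(a*(\cdots *(a*b)))\in pA,\qquad a*(a*(\cdots *(a*c)))=0,\]
with $\frac{p-1}{2}$ copies of $a$ in each product. Let $k\geq 1$. Then $p^{k}A$ and $\ann(p^{2k})$ are ideals, and $p^{k}A$ is strongly nilpotent. The factor brace $A/\ann(p^{2k})$ is obtained from the brace $p^{k}A$ and the additive group of $A$ by an algebraic formula which depends only on $p$, $n$ and $k$.
\end{theorem}

In \cite[Theorem 1]{source} both conditions are imposed with fewer than $\frac{p-1}{4}$ copies of $a$, and the second is imposed on every $\ann(p^{i})$. Those assumptions imply ours, since further copies of $a$ preserve both conditions. (For $p=2$ they force $A=0$.) The formula is given in Theorem \ref{formula}. That theorem also holds for pseudobraces and contains \cite[Theorem 9]{source}, without the Property~2 assumed there.

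The idea is that the elements of $p^{k}A$ are the $p^{k}$-th powers in $(A,\circ)$, so that recovering $A$ amounts to extracting a root. The hypothesis allows power series with the denominators of the exponential series to be evaluated at the operator $b\mapsto a*b$. One identity between such series then yields the ideals, the bijectivity of the power map and the formula.

Several ingredients are taken from earlier work. The pullback and the operation $\odot$ come from \cite{asas}. Placing a pullback between powers of the operator $b\mapsto a*b$, and inverting a permutation by iterating it, are devices of \cite{paper1, source}. Our elements $U_{a}a$ and $Y_{a}b$ play the roles of $f(a)$ and $a\star b$ in \cite{source}. Under stronger assumptions, the statements about ideals and the description of $p^{k}A$ as the set of $p^{k}$-th powers appear in \cite{paper1}, the latter also concluded by counting. None of these results is assumed here.

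\section{Background information}

A (left) \emph{brace} is an abelian group $(A,+)$ with a second group operation $\circ$ satisfying $a\circ(b+c)+a=a\circ b+a\circ c$. Put
\[L_{a}(b)=a*b=a\circ b-a-b.\]
Each $L_{a}$ is additive, $L_{0}=0$, and $1+L_{a\circ b}=(1+L_{a})(1+L_{b})$. Hence the powers $a^{\circ j}$ of $a$ in $(A,\circ)$ satisfy
\begin{equation}\label{powers}
a^{\circ j}=\sum_{i=0}^{j-1}(1+L_{a})^{i}a,\qquad L_{a^{\circ j}}=(1+L_{a})^{j}-1 .
\end{equation}
An \emph{ideal} is an additive subgroup $I$ such that $A*I\subseteq I$ and $I*A\subseteq I$. A brace is \emph{strongly nilpotent} if all sufficiently long $*$-products vanish, however they are bracketed.

Throughout, $p$ is an odd prime, $|A|=p^{n}$, and
\[m=\tfrac{p-1}{2},\qquad q=p^{k}.\]
The letters $V$ and $V'$ denote abelian groups killed by $p^{n}$. The ring $\Zp$ of rational numbers with denominator prime to $p$ acts on such groups. Each of its elements acts as a non-negative integer, namely its residue modulo $p^{n}$.

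\subsection{Pseudobraces}
The pseudobraces of \cite{source} are a generalisation of braces in which $\circ$ need not be associative. Their axioms include the additivity of $L_{a}$ and the rule $a^{\circ j}\circ b=a\circ(a\circ\cdots\circ(a\circ b))$, with $j$ copies of $a$, where $a^{\circ (j+1)}=a\circ a^{\circ j}$. These axioms give (\ref{powers}), and the proof of Theorem \ref{formula} uses no others.

\subsection{Pullback and Property S}
A \emph{pullback} on $V$ is any function $\rho^{-1}:pV\to V$ with $p\rho^{-1}(v)=v$.

\begin{definition}
An endomorphism $X$ of $V$ is \emph{small} if $X^{m}V\subseteq pV$ and $X^{m}$ kills every element of order $p$. For such $X$ put
\[D_{X}(v)=X^{m}\rho^{-1}(X^{m}v).\]
A brace or pseudobrace has \emph{Property S} if every $L_{a}$ is small.
\end{definition}

Property S is the hypothesis of Theorem \ref{main}. A small endomorphism of $V$ restricts to a small endomorphism of $p^{i}V$. It therefore induces a small endomorphism of $V/\ann(p^{i})$, which multiplication by $p^{i}$ identifies with $p^{i}V$.

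\subsection{Elements $h(X)$}
Put $d=x^{p-1}/p\in{\mathbb Q}[[x]]$. Let $R$ be the subring of ${\mathbb Q}[[x]]$ consisting of the series
\[h=\sum_{s\geq 0}\ \sum_{i=0}^{p-2}r_{i,s}\,x^{i}d^{s},\qquad r_{i,s}\in\Zp .\]
The coefficients $r_{i,s}$ are determined by $h$. For a small endomorphism $X$ define
\begin{equation}\label{eval}
h(X)=\sum_{s=0}^{n-1}\ \sum_{i=0}^{p-2}r_{i,s}\,X^{i}D_{X}^{s}.
\end{equation}
By Legendre's formula, the exponent of $p$ in $(j+1)!$ is at most $j/(p-1)$. So $R$ contains every series $\sum_{j\geq 0} t_{j}x^{j}/(j+1)!$ with integers $t_{j}$. In particular it contains
\begin{align*}
U(x)&=\frac{(1+x)^{q}-1}{qx}=\sum_{j\geq 0}\frac{(q-1)(q-2)\cdots(q-j)}{(j+1)!}\,x^{j},\\
H(x)&=\frac{(1+qx)^{1/q}-1}{x}=\sum_{j\geq 0}\frac{(1-q)(1-2q)\cdots(1-jq)}{(j+1)!}\,x^{j}.
\end{align*}

\subsection{Operation $\odot$}
Let $\bar A$ be the additive group $A/\ann(q^{2})$, and write $[a]$ for the coset of $a$. Define
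\[[a]\odot[b]=[z],\qquad\text{where } q^{2}z=(qa)*(qb).\]
Since $(qa)*(qb)=q((qa)*b)$, this is the operation $\odot$ of \cite{source}. It involves only the additive group of $A$ and the operation $*$ on $qA$. That it is well defined will be proved below.

\subsection{Theorem \ref{formula}}
The precise form of the formula is as follows.

\begin{theorem}\label{formula}
Let $A$ be a brace or a pseudobrace of cardinality $p^{n}$ with Property S, and let $k\geq 1$. Then $\odot$ is well defined, and for each $\gamma\in\bar A$ the map $T_{\gamma}:\beta\mapsto\gamma\odot\beta$ is a small endomorphism of $\bar A$. The map
\[W(\gamma)=H(T_{\gamma})\,\gamma\]
is a permutation of $\bar A$, and for all $a,b\in A$,
\begin{equation}\label{root}
[a*b]=H(T_{\gamma})(\gamma\odot[b]),\qquad\text{where }\gamma=W^{-1}([a])=W^{(p^{n})!-1}([a]).
\end{equation}
Thus $[a*b]$ is computed from $[a]$ and $[b]$ by a finite sequence of operations $+$, $\odot$, $\rho^{-1}$ which depends only on $p$, $n$ and $k$. The result is the same for every pullback $\rho^{-1}$ on $\bar A$.
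\end{theorem}

The pullbacks may equally be taken in $A$. Indeed, lifting an element of $p\bar A$ to $pA$, pulling it back in $A$ and passing to the coset defines a pullback on $\bar A$.

\section{Proof of Theorem \ref{formula}}\label{proof}

\subsection{Properties of the elements $h(X)$}

\begin{lemma}\label{calc}
Let $X$ be a small endomorphism of $V$, and let $h,u\in R$.
\begin{enumerate}
\item[(a)] The map $h(X)$ is an endomorphism of $V$ and is independent of the pullback.
\item[(b)] If $X'$ is a small endomorphism of $V'$ and $\varphi:V\to V'$ is a homomorphism with $\varphi X=X'\varphi$, then $\varphi\, h(X)=h(X')\,\varphi$.
\item[(c)] The map $h\mapsto h(X)$ is a ring homomorphism sending $x$ to $X$ and $d$ to $D_{X}$.
\item[(d)] The endomorphism $Y=Xu(X)$ is small, the series $g(x)=h(xu(x))$ lies in $R$, and $h(Y)=g(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $v,w\in V$ we have the rule
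\begin{equation}\label{rule}
pw=X^{m}v\quad\Longrightarrow\quad D_{X}v=X^{m}w,
\end{equation}
because $w-\rho^{-1}(X^{m}v)$ is killed by $p$, and hence by $X^{m}$. The rule shows that $D_{X}$ is additive and independent of the pullback, which gives (a). Applying $\varphi$ to it gives $\varphi D_{X}=D_{X'}\varphi$, and (b) follows.

By (\ref{rule}), $pD_{X}=X^{p-1}$. Also $D_{X}V\subseteq X^{m}V\subseteq pV$, so $D_{X}^{n}=0$. Taking $\varphi=X$ above shows that $X$ commutes with $D_{X}$. Products of the monomials $x^{i}d^{s}$ are computed using only the relation $x^{p-1}=pd$, which $X$ and $D_{X}$ also satisfy, and the terms omitted in (\ref{eval}) are those in the ideal $d^{n}R$. This proves (c).

For (d), put $Z=u(X)$. It commutes with $X$, so $Y^{m}=X^{m}Z^{m}=Z^{m}X^{m}$ and $Y$ is small. If $pw=X^{m}v$, then $p(Z^{m}w)=Y^{m}v$. By (\ref{rule}),
\[D_{Y}v=Y^{m}Z^{m}w=Z^{p-1}D_{X}v.\]
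The substitution $x\mapsto xu$ sends $d$ to $u^{p-1}d$, so it maps $R$ into $R$ and $d^{n}R$ into $d^{n}R$. We have shown that $h(Y)=g(X)$ for $h=x$ and for $h=d$. By (c) the same holds for every polynomial in $x$ and $d$ over $\Zp$. Finally, both sides vanish for $h\in d^{n}R$.
\end{proof}

\subsection{Powers and their roots}
From now on $A$ has Property S. For $a\in A$ put
\[U_{a}=U(L_{a}),\qquad Y_{a}=L_{a}U_{a}.\]
By Lemma \ref{calc}, $Y_{a}$ is small, and (\ref{powers}) with $j=q$ becomes
\begin{equation}\label{up}
a^{\circ q}=qU_{a}a,\qquad L_{a^{\circ q}}=qY_{a}.
\end{equation}
The series $y=xU(x)$ satisfies $1+qy=(1+x)^{q}$. Hence $yH(y)=x$, that is, $H(xU(x))\,U(x)=1$ in ${\mathbb Q}[[x]]$. By Lemma \ref{calc}(c) and (d),
\begin{equation}\label{down}
H(Y_{a})U_{a}=1,\qquad H(Y_{a})Y_{a}=L_{a}.
\end{equation}

\begin{lemma}\label{roots}
We have $qA=\{a^{\circ q}:a\in A\}$. Moreover, $qa=qb$ implies $qL_{a}=qL_{b}$.
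\end{lemma}

\begin{proof}
Let $P=\{a^{\circ q}:a\in A\}$. By (\ref{up}), $P\subseteq qA$. We claim that the element $u=a^{\circ q}$ determines both $qa$ and $qL_{a}$.

Let $Y$ be the restriction of $Y_{a}$ to $qA$. It is small, and it depends only on $u$, since $Y(qv)=qY_{a}v=u*v$. By Lemma \ref{calc}(b), $H(Y_{a})$ restricts to $H(Y)$ on $qA$. Now (\ref{up}) and (\ref{down}) give
\[qa=H(Y)\,u,\qquad qL_{a}v=H(Y)(u*v)\quad\text{for } v\in A,\]
which proves the claim.

So $a^{\circ q}\mapsto qa$ is a well-defined map from the subset $P$ of the finite set $qA$ onto $qA$. Therefore $P=qA$ and the map is injective. If $qa=qb$, it follows that $a^{\circ q}=b^{\circ q}$, and then $qL_{a}=qL_{b}$ by the claim.
\end{proof}

\subsection{Relations between $*$ and $\odot$}

\noindent{\bf Proof of Theorem \ref{formula}.}
Let $c\in A$. By Lemma \ref{roots}, $qc=a^{\circ q}$ for some $a$, and then (\ref{up}) gives
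\begin{equation}\label{T}
(qc)*(qb)=q^{2}Y_{a}b\qquad\text{for all } b\in A.
\end{equation}
So the equation $q^{2}z=(qc)*(qb)$ has a solution $z$. Its coset is unique, and for fixed $c$ it depends only on $[b]$. If $[c]=[c']$, then $q(qc)=q(qc')$, so $qL_{qc}=qL_{qc'}$ by Lemma \ref{roots}. This says that $(qc)*(qb)=(qc')*(qb)$. Hence $\odot$ is well defined. By (\ref{T}), $T_{[c]}$ is induced by $Y_{a}$, so it is small.

Now take any $a\in A$, and put $c=U_{a}a$ and $\gamma=[c]$. Then $qc=a^{\circ q}$, so $T_{\gamma}$ is induced by $Y_{a}$. By Lemma \ref{calc}(b) and (\ref{down}),
\[W(\gamma)=[H(Y_{a})U_{a}a]=[a],\qquad H(T_{\gamma})(\gamma\odot[b])=[H(Y_{a})Y_{a}b]=[a*b].\]
The first equality shows that $W$ is surjective. Thus $W$ is a permutation of a set with at most $p^{n}$ elements, and $W^{(p^{n})!}$ is the identity. The second equality is then (\ref{root}).

By (\ref{eval}), the operator $H(T_{\gamma})$ is a finite combination of the maps $\beta\mapsto\gamma\odot\beta$ and $\rho^{-1}$, with coefficients depending only on $p$, $n$ and $k$. Multiplication by these coefficients is repeated addition. Independence of the pullback is Lemma \ref{calc}(a). \qed

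\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
Lemma \ref{roots} holds for every power $q$ of $p$. Together with (\ref{up}) it gives $(qA)*A\subseteq qA$. If $qa=0$, it gives $qL_{a}=qL_{0}=0$, so $\ann(q)*A\subseteq \ann(q)$. Both subgroups are preserved by every $L_{a}$, so both are ideals. Moreover $(p^{i}A)*(p^{j}A)\subseteq p^{i+j}A$, so every product of $n$ elements of $p^{k}A$ vanishes. The required formula is (\ref{root}), since $\odot$ is defined from the brace $p^{k}A$ and the additive group of $A$. \qed

\begin{remark}
The exponent $2k$ cannot be lowered. Let $n>2k$, and consider on ${\mathbb Z}/p^{n}{\mathbb Z}$ the braces with $a*b=0$ and with $a*b=p^{n-2k}ab$. Both have Property S, and in both the product on $p^{k}A$ is zero. Their quotients by $\ann(p^{2k-1})$ are not isomorphic.
\end{remark}

\section{Factor braces as groups of flows}

This section is not needed for Theorem \ref{main}. The second part of \cite{source} shows that, if $p^{k(p-1)}A=0$ and stronger forms of Property S hold, then $A/\ann(p^{4k})$ is a modified group of flows. We obtain this already for $A/\ann(p^{2k})$.

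A \emph{pre-Lie ring} has a bi-additive product $\bullet$ whose left multiplications satisfy $[M_{\gamma},M_{\delta}]=M_{\gamma\bullet\delta-\delta\bullet\gamma}$. It is \emph{left nilpotent} if all sufficiently long products of left multiplications vanish. We use two standard results.
\begin{itemize}
\item In a brace of cardinality $p^{n}$, every product $L_{a_{1}}\cdots L_{a_{n}}$ is zero \cite{rump}.
\item If $N$ is an associative ring of $p$-power order with $N^{p}=0$, then the logarithm maps each subgroup of $1+N$ onto a Lie subring of $N$. This is Lazard's correspondence \cite{Lazard}; see \cite[Chapters 9 and 10]{Khukhro}.
\end{itemize}
As in \cite{Rump, Senne}, we take logarithms of affine maps. The averaging over roots of unity comes from \cite{passage}. Put $E(x)=(e^{x}-1)/x$ and $G(x)=\log(1+x)/x$. Both series lie in $R$.

\begin{theorem}\label{flows}
Let $A$ be a brace of cardinality $p^{n}$ with Property S, and suppose that $q^{p-1}A=0$. Let $\xi$ be an integer of multiplicative order $p-1$ modulo $p^{n}$. For $\gamma,\beta\in\bar A$ define
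\[M_{\gamma}\beta=\gamma\bullet\beta=\frac{1}{p-1}\sum_{i=0}^{p-2}\xi^{-i}\bigl((\xi^{i}\gamma)\odot\beta\bigr).\]
Then $(\bar A,+,\bullet)$ is a left nilpotent pre-Lie ring in which every $M_{\gamma}$ is small. The brace $\bar A$ is its group of flows: the map $W_{0}(\gamma)=E(M_{\gamma})\gamma$ is a permutation of $\bar A$, and
\[W_{0}(\gamma)*\beta=E(M_{\gamma})(\gamma\bullet\beta).\]
\end{theorem}

\begin{proof}
{\em Part 1.} For $a\in A$ put $\ell_{a}=L_{a}G(L_{a})$ and $\omega_{a}=G(L_{a})a$. We have $E(xG)G=1$ and $E(qxG)G=U$. So by Lemma \ref{calc} and (\ref{up}), $\ell_{a}$ is small and
\begin{align}
E(\ell_{a})\,\omega_{a}&=a, & E(\ell_{a})\,\ell_{a}&=L_{a},\label{e1}\\
E(q\ell_{a})\,q\omega_{a}&=a^{\circ q}, & E(q\ell_{a})\,q\ell_{a}&=L_{a^{\circ q}}.\label{e2}
\end{align}
Here $E(q\ell_{a})=\sum_{j=0}^{p-2}(q\ell_{a})^{j}/(j+1)!$, because the rest of the series $E(qx)$ lies in $q^{p-1}R$.

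{\em Part 2.} Let $N$ be the ring of pairs $(v,X)$, with $v\in qA$ and $X$ a homomorphism $A\to qA$, under the product $(v,X)(v',X')=(Xv',XX')$. Then $N^{p-1}=0$, and $u\mapsto 1+(u,L_{u})$ embeds $(qA,\circ)$ in $1+N$. By (\ref{e2}) and Lemma \ref{roots}, the logarithm of this subgroup is $\{(q\omega_{a},q\ell_{a}):a\in A\}$. This set is therefore a Lie subring with $|qA|$ elements.

If $q\omega_{a}=0$, then $a^{\circ q}=0$, and the pair is $\log 1=0$. So the first projection maps the subring bijectively onto $qA$. The subring is thus the graph of an additive map $w\mapsto K_{w}$ on $qA$, with
\begin{equation}\label{K}
K_{q\omega_{a}}=q\ell_{a},\qquad [K_{w},K_{w'}]=K_{K_{w}w'-K_{w'}w}.
\end{equation}

{\em Part 3.} The product $w\cdot v=K_{w}v$ on $qA$ is bi-additive and maps $q^{i}A\times q^{j}A$ into $q^{i+j}A$. Hence all products of $p-1$ elements vanish. By (\ref{e2}), for each $u\in qA$ there is $w\in qA$ with
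\[u=w+\tfrac12\, w\cdot w+\cdots,\qquad u*v=w\cdot v+\tfrac12\, w\cdot(w\cdot v)+\cdots .\]
Solve the first equation for $w$ by repeated substitution. This expresses $u*v$ as $u\cdot v$ plus a fixed $\Zp$-combination of products containing $t$ copies of $u$, where $2\leq t<p$. For these $t$ we have $\sum_{i=0}^{p-2}\xi^{i(t-1)}\equiv 0 \pmod{p^{n}}$. Consequently $[c]\bullet[b]=[z]$, where $q^{2}z=(qc)\cdot(qb)$. So $\bullet$ is bi-additive, and $M_{[c]}$ is induced by $\ell_{a}$ whenever $qc=q\omega_{a}$. In particular $M_{[c]}$ is small.

{\em Part 4.} Let $qc=q\omega_{a}$ and $qc'=q\omega_{a'}$. Put $c''=\ell_{a}c'-\ell_{a'}c$, and choose $a''$ with $qc''=q\omega_{a''}$. By (\ref{K}),
\[q^{2}[\ell_{a},\ell_{a'}]=K_{q^{2}c''}=q^{2}\ell_{a''},\]
which is the pre-Lie identity on $\bar A$. On $A/pA$, the map $\ell_{a}$ acts as a polynomial in $L_{a}$ without constant term. So a product of $n$ such maps sends $A$ into $pA$, and a product of $n^{2}$ of them is zero.

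Finally, for $\gamma=[\omega_{a}]$, Lemma \ref{calc}(b) and (\ref{e1}) give $W_{0}(\gamma)=[a]$ and $E(M_{\gamma})(\gamma\bullet[b])=[a*b]$. Hence $W_{0}$ is a permutation, and the formula holds.
\end{proof}

By induction from (\ref{rule}), $p^{s}w=X^{ms}v$ implies $D_{X}^{s}v=X^{ms}w$. So it makes no difference whether the pullbacks are applied one at a time, as here, or together, as in the modified group of flows of \cite{source}. By Lemma \ref{calc}(b), the conclusion of Theorem \ref{flows} passes to $A/\ann(p^{4k})$.

Property S holds for both classes of braces treated in the second part of \cite{source}. If $(A,+)$ has rank at most $m$, then the nilpotent map $L_{a}$ satisfies $L_{a}^{m}=0$ on the ${\mathbb F}_{p}$-spaces $A/pA$ and $\ann(p)$, whose dimensions are at most $m$. If $(A,+)$ is a direct sum of cyclic groups of the same order $p^{e}$, then $\ann(p)=p^{e-1}A$, and the first condition of Property S implies the second.

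\end{document}
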